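\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Fb}{\overline{F}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\ks}{\kappa_n^\star}
\newcommand{\probconv}{\stackrel{\scriptscriptstyle\mathbb{P}}{\longrightarrow}}

\title{A short proof of the consistency of the PLFit estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The PLFit method of Clauset, Shalizi and Newman estimates a power-law exponent
by Hill's estimator, at the threshold where the fitted Pareto law is closest to
the data in Kolmogorov--Smirnov distance. Bhattacharya, Chen, van der Hofstad
and Zwart showed that it is consistent for regularly varying tails when the
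distribution function and its inverse are continuous. We give a short,
elementary proof that needs neither continuity assumption, and so also covers
integer-valued data.

The proof does not locate the selected threshold. A Pareto law that is within
distance $\delta$ of the $k$ largest observations must nearly reproduce the
ratio of the $m$th to the $2m$th largest, where $m=\lceil k\sqrt\delta\,\rceil$.
When $\delta\to0$, the rank $m$ tends to infinity and is negligible compared to
the sample size, whatever $k$ is. This ratio therefore identifies the exponent.
The only probabilistic limit theorem used is the strong law of large numbers.
\end{abstract}

\noindent\textbf{MSC:} Primary 62G20; secondary 62G30, 62G32.\\
\textbf{Keywords:} PLFit, Hill estimator, threshold selection, regular
variation, consistency.

\section{Introduction and motivation}\label{sec:intro}

Fitting a power law to data requires a decision on where the tail begins. The
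Power-Law Fit (PLFit) method of Clauset et al.\ \cite{CSN} leaves this decision
to a goodness-of-fit criterion. This note gives a simple explanation of why the
resulting estimate of the exponent is consistent.

Let $F$ be the distribution function of a non-negative random variable, and put
$\Fb=1-F$. For $\alpha\in(0,\infty)$, the notation $\Fb\in{\rm RV}_{-\alpha}$
means that $\Fb$ is everywhere positive and
\begin{equation}\label{eq:RV}
\lim_{x\to\infty}\frac{\Fb(yx)}{\Fb(x)}=y^{-\alpha}\qquad\text{for all }y>0.
\end{equation}
Take $n$ independent observations from $F$ and list them in \emph{decreasing}
order, $X_{(1)}\ge\dots\ge X_{(n)}$, suppressing the dependence on $n$. Call
$k\in\{1,\dots,n-1\}$ \emph{valid} if $X_{(1)}>X_{(k+1)}>0$. For valid $k$,
Hill's estimator \cite{Hill} and the Kolmogorov--Smirnov (KS) distance to the
fitted Pareto law are
\begin{align}
\ha_{n,k}&=\Big(\frac1k\sum_{i=1}^k\log\frac{X_{(i)}}{X_{(k+1)}}\Big)^{-1}
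\in(0,\infty),\label{eq:hill}\\
D_{n,k}&=\sup_{y\ge1}\Big|\frac1k\,\#\Big\{i\le k\colon
\frac{X_{(i)}}{X_{(k+1)}}>y\Big\}-y^{-\ha_{n,k}}\Big|.\label{eq:KS}
\end{align}
Let $\ks$ be the smallest minimizer of $D_{n,k}$ among the valid $k$. The PLFit
estimator is $\ha_{n,\ks}$. If no $k$ is valid, we set both $\ks$ and the
estimator equal to $1$. For continuous $F$, every $k$ is almost surely valid, so
these conventions matter only in the presence of atoms.

Mason \cite{Mason} proved that $\ha_{n,k_n}$ is consistent for deterministic
\emph{intermediate} sequences, those with $k_n\to\infty$ and $k_n/n\to0$. This
does not settle the matter for $\ks$, which is random and need not be
intermediate. Drees et al.\ \cite{DJRW} derived the limit law of the PLFit
estimator for Pareto samples, assuming that a limiting random criterion has a
unique minimizer. Recently, Wang \cite{Wang} obtained limit laws, and hence
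consistency, for the degree sequences of two random graph models.

Consistency under \eqref{eq:RV} is the theorem of Bhattacharya et al.\
\cite[Theorem~1.1]{BCHZ}, who also assume that $F$ and its generalized inverse
are continuous. We know of no other proof in this generality. Theirs extends
Mason's result to random intermediate sequences, and then shows that $\ks$ is
intermediate unless the tail is eventually exactly Pareto. The second part
requires uniform convergence of $D_{n,\lfloor nt\rfloor}$ over
$t\in[\varepsilon,1]$, obtained by tightness and bracketing arguments, and
strict positivity of the infimum of the limit. Eventually Pareto tails are
handled by a further argument. We prove their theorem without these steps, and
without the continuity assumptions:

\begin{thm}[PLFit is consistent under regular variation]\label{thm:main}
If $\Fb\in{\rm RV}_{-\alpha}$ for some $\alpha\in(0,\infty)$, then
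$\ha_{n,\ks}\probconv\alpha$ as $n\to\infty$.
\end{thm}

The idea is that $\ks$ does not have to be intermediate. A good fit to the $k$
largest observations is also a good fit near a smaller rank $m$, and we are free
to choose $m$ intermediate. At that rank the exponent can be read off from
$X_{(m)}/X_{(2m)}$.

Several ingredients come from earlier work. As in
\cite[Theorem~2.3 and Lemma~4.4]{BCHZ}, we show that the minimal distance
vanishes by comparison with a deterministic $k$, and we use that a small distance
forces $k$ to be large. The remark in \cite{BCHZ} that an exact fit above a fixed
threshold can only have exponent $\alpha$ is a precursor of
Theorem~\ref{thm:identify} below. Reading the tail index from order statistics
whose ranks differ by a factor of two goes back to Pickands \cite{Pickands}, who
also chose the rank by minimizing a supremum distance. What we add is the choice
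$m=\lceil k\sqrt{D_{n,k}}\,\rceil$, which handles all $k$ and all $F$ at once.
No result from these papers is used in the proof.

Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to two deterministic
statements, which are proved in Section~\ref{sec:proofs}. For completeness,
Appendix~\ref{app} proves the two classical lemmas that we need.

\section{Supporting results and strategy of proof}\label{sec:strategy}

Throughout, $\Fb\in{\rm RV}_{-\alpha}$ with $\alpha\in(0,\infty)$. For
$s\in(0,1)$, let $Q(s)=\inf\{x\ge0\colon\Fb(x)\le s\}$. The function $Q$ is
non-increasing, and right-continuity of $\Fb$ gives, for $x\ge0$,
\begin{equation}\label{eq:inverse}
Q(s)\le x\quad\Longleftrightarrow\quad\Fb(x)\le s.
\end{equation}
In particular, $Q(U)$ has distribution function $F$ when $U$ is uniform on
$(0,1)$.

\subsection{Reduction to a deterministic sample}

Let $\Gamma_i$ be the sum of the first $i$ terms of a sequence of independent
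standard exponential variables. It is classical that
$(\Gamma_i/\Gamma_{n+1})_{i=1}^n$ is distributed as the increasing rearrangement
of $n$ independent uniform variables on $(0,1)$; see \cite[Section~1.6]{Reiss}.
Hence, for each $n$, the ordered sample has the same law as
\begin{equation}\label{eq:rep}
X_{(i)}=Q(\Gamma_i/\Gamma_{n+1}),\qquad 1\le i\le n.
\end{equation}
By the strong law of large numbers, almost surely
\begin{equation}\label{eq:SLLN}
0<\Gamma_1<\Gamma_2<\cdots\qquad\text{and}\qquad\lim_{i\to\infty}\Gamma_i/i=1.
\end{equation}
Nothing else about $(\Gamma_i)_{i\ge1}$ will be used.

\subsection{Two properties of the KS distance}

In the next two theorems, $(\Gamma_i)_{i\ge1}$ is any fixed sequence of real
numbers satisfying \eqref{eq:SLLN}, and the sample is given by \eqref{eq:rep}.
All limits are thus limits of numbers. The first theorem says that a good fit
exists:

\begin{thm}[Some Pareto law fits well]\label{thm:fit}
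Valid $k$ exist for all large $n$, and $D_{n,\ks}\to0$ as $n\to\infty$.
\end{thm}

The second says that every good fit has nearly the right exponent, wherever its
threshold lies:

\begin{thm}[A good fit identifies the exponent]\label{thm:identify}
If $k_n$ is valid for all large $n$ and $D_{n,k_n}\to0$, then
$\ha_{n,k_n}\to\alpha$.
\end{thm}

\subsection{Consistency of PLFit: proof of Theorem~\ref{thm:main}}

The estimator is a measurable function of the ordered sample, and convergence in
probability to a constant depends only on the law for each $n$. We may therefore
use the sample \eqref{eq:rep}. On the almost sure event \eqref{eq:SLLN},
Theorem~\ref{thm:fit} allows us to take $k_n=\ks$ in
Theorem~\ref{thm:identify}, which gives $\ha_{n,\ks}\to\alpha$. \qed

\subsection{Concluding comments}

The location of $\ks$, which is the hardest part of \cite{BCHZ}, plays no role
above. It can be recovered afterwards in a few lines, again without continuity
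(compare \cite[Theorems~2.4 and~2.6]{BCHZ}):

\begin{cor}[Location of the optimizer]\label{cor:location}
We have $\ks\probconv\infty$. Moreover, $\ks/n\probconv0$ unless
$\Fb(x)=cx^{-\alpha}$ for some $c>0$ and all large $x$.
\end{cor}

Theorem~\ref{thm:main} applies to integer-valued data as they stand, so the added
noise discussed in \cite[Remark~2.7]{BCHZ} is not needed for consistency. The
theorem concerns the estimator \eqref{eq:hill}--\eqref{eq:KS}, and not the
variant in \cite{CSN} that fits a discrete power law. Also, \eqref{eq:rep} does
not preserve the joint law of samples of different sizes, so we make no claim of
almost sure convergence for the original observations.

\section{Proofs of the supporting results}\label{sec:proofs}

We keep the deterministic setting \eqref{eq:rep}--\eqref{eq:SLLN}. The first
lemma is the usual formula for a KS statistic, used for PLFit in
\cite[Section~2]{DJRW}. It remains true in the presence of ties.

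\begin{lemma}[KS distance through order statistics]\label{lem:KS}
For valid $k$ and $1\le i\le k$, put
$V_i=(X_{(k+1)}/X_{(i)})^{\ha_{n,k}}$. Then
\begin{equation}\label{eq:KSformula}
D_{n,k}=\frac1{2k}+\max_{1\le i\le k}\Big|V_i-\frac{2i-1}{2k}\Big|.
\end{equation}
In particular, $D_{n,k}\ge1/(2k)$, and $|V_i-i/k|\le D_{n,k}$ for
$1\le i\le k$.
\end{lemma}

The second lemma expresses the standard fact that $Q$ is regularly varying at
zero.

\begin{lemma}[Ratios of large observations]\label{lem:ratio}
Let $i_n$ and $j_n$ be positive integers, both $o(n)$, with
$\Gamma_{j_n}/\Gamma_{i_n}\to c\in(0,\infty)$. Then $X_{(j_n)}\to\infty$ and
$X_{(i_n)}/X_{(j_n)}\to c^{1/\alpha}$.
\end{lemma}

\subsection{Some Pareto law fits well: proof of Theorem~\ref{thm:fit}}

Fix $k$ and let $n\to\infty$. Lemma~\ref{lem:ratio}, with constant indices,
gives $X_{(k+1)}\to\infty$ and
$X_{(i)}/X_{(k+1)}\to(\Gamma_{k+1}/\Gamma_i)^{1/\alpha}>1$ for $i\le k$. So $k$
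is valid for large $n$, and
\[
\ha_{n,k}\to\frac{\alpha}{h_k},\qquad
V_i\to\Big(\frac{\Gamma_i}{\Gamma_{k+1}}\Big)^{1/h_k},\qquad
\text{where }h_k=\frac1k\sum_{i=1}^k\log\frac{\Gamma_{k+1}}{\Gamma_i}.
\]
By \eqref{eq:KSformula} and the triangle inequality,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}D_{n,\ks}\le\lim_{n\to\infty}D_{n,k}
\le\frac1k+\sup_{0\le v\le1}|v^{1/h_k}-v|
+\max_{1\le i\le k}\Big|\frac{\Gamma_i}{\Gamma_{k+1}}-\frac ik\Big|.
\end{equation}
Now let $k\to\infty$. The last term vanishes, since \eqref{eq:SLLN} implies
$\max_{i\le k+1}|\Gamma_i-i|=o(k)$. By \eqref{eq:SLLN}, Ces\`aro averaging and
Stirling's formula,
\[
h_k=\log\frac{\Gamma_{k+1}}{k}-\frac1k\sum_{i=1}^k\log\frac{\Gamma_i}{i}
+\frac1k\log\frac{k^k}{k!}\to0-0+1.
\]
As $(v,p)\mapsto v^p$ is uniformly continuous on $[0,1]\times[\frac12,2]$, the
middle term in \eqref{eq:upper} vanishes as well. \qed

\subsection{A good fit identifies the exponent: proof of
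Theorem~\ref{thm:identify}}

Write $k=k_n$, $\delta=D_{n,k_n}$ and $m=\lceil k\sqrt\delta\,\rceil$. Since
$k\ge1/(2\delta)$ by Lemma~\ref{lem:KS}, and $\delta\to0$,
\[
m\ge\frac1{2\sqrt\delta}\to\infty,\qquad
\frac mn\le\frac mk\le\sqrt\delta+2\delta\to0.
\]
Thus $m\to\infty$, $m=o(n)$, and $2m\le k$ for large $n$. We evaluate
$X_{(m)}/X_{(2m)}$ in two ways.

First, Lemma~\ref{lem:KS} puts $V_m$ and $V_{2m}$ within $\delta$ of $m/k$ and
$2m/k$, respectively. This error is negligible, because
$\delta\le\sqrt\delta\cdot m/k$. Hence
\begin{equation}\label{eq:first}
\Big(\frac{X_{(m)}}{X_{(2m)}}\Big)^{\ha_{n,k}}=\frac{V_{2m}}{V_m}\to2.
\end{equation}
Second, $\Gamma_{2m}/\Gamma_m\to2$ by \eqref{eq:SLLN}, so
Lemma~\ref{lem:ratio} gives
\begin{equation}\label{eq:second}
\frac{X_{(m)}}{X_{(2m)}}\to2^{1/\alpha}.
\end{equation}
Dividing the logarithm of \eqref{eq:first} by that of \eqref{eq:second} yields
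$\ha_{n,k}\to\alpha$. \qed

\subsection{Location of the optimizer: proof of Corollary~\ref{cor:location}}

This subsection is not needed for Theorem~\ref{thm:main}. As there, it suffices
to argue under \eqref{eq:rep}--\eqref{eq:SLLN}. The first claim follows from
$\ks\ge1/(2D_{n,\ks})$ and Theorem~\ref{thm:fit}.

Suppose that $\ks/n\to t>0$ along a subsequence. Let $r,s\in(0,t)$ be continuity
points of $Q$, and put $i=\lceil rn\rceil$ and $j=\lceil sn\rceil$. Then
$X_{(i)}\to Q(r)$ and $X_{(j)}\to Q(s)$. Along the subsequence,
Lemma~\ref{lem:KS} with $k=\ks$ gives $V_i\to r/t$ and $V_j\to s/t$. Passing to
the limit in $X_{(i)}=X_{(j)}(V_j/V_i)^{1/\ha_{n,k}}$, we find
$r^{1/\alpha}Q(r)=s^{1/\alpha}Q(s)$. Since $Q$ is monotone and unbounded, it
follows that $Q(s)=bs^{-1/\alpha}$ on all of $(0,t)$, for some $b>0$. By
\eqref{eq:inverse}, $\Fb(x)=b^\alpha x^{-\alpha}$ for all large $x$. \qed

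\appendix
\section{Proofs of the two classical lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:KS}]
We have $0<V_1\le\dots\le V_k\le1$. Put $V_0=0$, $V_{k+1}=1$ and
$N(v)=\#\{1\le i\le k\colon V_i<v\}$. The substitution $v=y^{-\ha_{n,k}}$ turns
\eqref{eq:KS} into $D_{n,k}=\sup_{0<v\le1}|N(v)/k-v|$. The right-hand side of
\eqref{eq:KSformula} equals
\[
M=\max_{1\le i\le k}\max\Big(\frac ik-V_i,\;V_i-\frac{i-1}k\Big).
\]
If $N(v)=j$, then $V_j<v\le V_{j+1}$, so
$|j/k-v|\le\max(j/k-V_j,\,V_{j+1}-j/k)\le M$. Thus $D_{n,k}\le M$.

Conversely, $N(V_i)\le i-1$ gives $D_{n,k}\ge V_i-(i-1)/k$. If $V_i<1$, then
$N(v)\ge i$ for $v\in(V_i,1]$, and letting $v\downarrow V_i$ gives
$D_{n,k}\ge i/k-V_i$. If $V_i=1$, this last bound is trivial. Thus
$D_{n,k}\ge M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Put $s_n=\Gamma_{i_n}/\Gamma_{n+1}$, $t_n=\Gamma_{j_n}/\Gamma_{n+1}$ and
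$x_n=Q(t_n)=X_{(j_n)}$. By \eqref{eq:SLLN}, $t_n=O(j_n/n)\to0$, so
$x_n\to\infty$ because $\Fb$ is positive. For $\lambda\in(0,1)$ and large $n$,
\eqref{eq:inverse} gives $\Fb(x_n)\le t_n<\Fb(\lambda x_n)$. Dividing by
$\Fb(x_n)$, using \eqref{eq:RV} and then letting $\lambda\uparrow1$, we get
$t_n/\Fb(x_n)\to1$. Therefore, for each $y>0$,
\[
\frac{\Fb(yx_n)}{s_n}
=\frac{\Fb(yx_n)}{\Fb(x_n)}\cdot\frac{\Fb(x_n)}{t_n}\cdot\frac{t_n}{s_n}
\to cy^{-\alpha}.
\]
By \eqref{eq:inverse}, $X_{(i_n)}=Q(s_n)$ is eventually at most $yx_n$ if
$y>c^{1/\alpha}$, and eventually larger than $yx_n$ if $y<c^{1/\alpha}$.
\end{proof}

\end{document}
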